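\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fd{{\mathfrak d}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Convention}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Fano manifolds with a subbundle of the tangent bundle]{NON-HOMOGENEOUS FANO MANIFOLDS OF PICARD NUMBER ONE WITH A SUBBUNDLE OF THE TANGENT BUNDLE}
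\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold of Picard number one whose tangent bundle has a non-zero proper subbundle. We show that $X$ need not be homogeneous, by giving examples of dimensions $10$ and $17$. In dimension $17$ the subbundle has corank two, and the manifolds fall into uncountably many isomorphism classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The tangent bundle of a projective manifold has many subsheaves, but it rarely has a subbundle. When a subbundle exists, it often determines the manifold. A basic instance is the following extension of Mori's theorem \cite{Mori}, due to Andreatta and Wi\'sniewski.

\begin{thmA}\cite{AW}
A projective manifold whose tangent bundle has a non-zero ample subbundle is a projective space.
\end{thmA}

A second instance is given by contact structures, that is, by subbundles of corank one on which the Lie bracket is non-degenerate. Their study in \cite{Beauville,KPSW} has recently been completed by the following result.

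\begin{thmB}\cite{OAI} \textup{(see also \cite{Fu})}
A Fano manifold of dimension at least three with a contact structure is the adjoint variety of a simple Lie algebra. In particular, it is homogeneous.
\end{thmB}

Many other rational homogeneous spaces of Picard number one carry invariant subbundles of the tangent bundle, of higher corank. This leads to the following problem.

\begin{question}
Let $X$ be a Fano manifold with $\rho(X)=1$. Assume that $T_X$ has a subbundle $\cF$ with $0\neq\cF\neq T_X$. Is $X$ homogeneous?
\end{question}

Questions of this kind are discussed in Peternell's lectures \cite{Peternell}; we give this attribution from memory and have not checked the exact wording there. The assumption on the Picard number excludes products and smooth fibrations. We know of no earlier non-homogeneous example, and the purpose of this article is to answer the question in the negative.

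\begin{thm}\label{main}
There exist non-homogeneous Fano manifolds $X$ of Picard number one and index four, together with exact sequences of vector bundles
\[0\rightarrow\cF\rightarrow T_X\rightarrow\cQ_X\rightarrow 0,\]
in each of the following cases:
\begin{enumerate}
\item $\dim X=10$ and $\cQ_X$ has rank $3$;
\item $\dim X=17$ and $\cQ_X$ has rank $2$.
\end{enumerate}
In both cases $\det\cF$ is ample, $\cQ_X$ is globally generated, and the map $\wedge^2\cF\rightarrow\cQ_X$ induced by the Lie bracket is surjective at every point.
\end{thm}

Thus homogeneity already fails in corank two. Our manifolds are zero loci of sections of homogeneous bundles on the orthogonal Grassmannian $\mathrm{OG}(3,9)$ and on $F_4/P_2$. Zero loci in homogeneous spaces are a familiar source of Fano manifolds (see for example \cite{BFM,FM}), and we do not claim that the manifolds themselves are new. The point is that they are \emph{everywhere} transverse to an invariant distribution of the ambient space. A dimension count predicts the opposite: transversality should fail along a surface in case (i) and along a curve in case (ii). We show that a single point of failure forces an invariant polynomial to vanish on the defining section. The argument is the usual limit under a one-parameter subgroup, as in the Hilbert--Mumford criterion.

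One could still hope that the manifolds in the Question are rigid, or finite in number in each dimension. As an application of the construction, we show that this is also false.

\begin{thm}\label{moduli}
The manifolds $X$ constructed for Theorem \ref{main} \textup{(ii)} satisfy $H^1(X,T_X)\neq0$, and they fall into uncountably many isomorphism classes.
\end{thm}

\begin{convention}
All varieties are complex. A subbundle is a locally free subsheaf with locally free quotient. The index of a Fano manifold is the largest integer dividing $-K_X$ in $\mathrm{Pic}(X)$. For a vector space $W$, we write $\bbP(W)$ for the space of lines in $W$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bourbaki}.
\end{convention}

\section{Homogeneous bundles and distributions}

In this section we fix notation and describe the two homogeneous spaces that we need.

\subsection{Homogeneous bundles}
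Let $G$ be a simply connected simple group with Lie algebra $\fg$, and fix a simple root $\alpha_k$. The \emph{level} $\ell(\mu)$ of a weight $\mu$ is its coefficient on $\alpha_k$ in the basis of simple roots. The level defines a grading
\[\fg=\fg_{-m}\oplus\dots\oplus\fg_m,\qquad \fg_m\neq 0.\]
Let $P$ be the parabolic subgroup with Lie algebra $\fp=\bigoplus_{i\geq0}\fg_i$, let $L$ be its Levi subgroup with Lie algebra $\fg_0$, and set $M=G/P$, with base point $o$.

For an $L$-dominant weight $\mu$, let $\cE_\mu$ be the homogeneous bundle whose fibre at $o$ is the dual of the irreducible $L$-module of highest weight $\mu$. Then $\cO_M(1)=\cE_{\omega_k}$ is the ample generator of $\mathrm{Pic}(M)=H^2(M,\bbZ)$. Put $\delta=\sum_i\omega_i$.

\begin{thm}\label{bott}\cite{Bott}
If $\mu+\delta$ is orthogonal to a root, then all cohomology groups of $\cE_\mu$ vanish. If $\mu$ is dominant, then $H^0(M,\cE_\mu)$ is dual to the irreducible $G$-module of highest weight $\mu$, and the higher cohomology vanishes.
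\end{thm}

\subsection{The invariant distribution}\label{distribution}
The fibre of $T_M$ at $o$ is $\fg/\fp$. The subspace
\[\fd=\bigoplus_{i>-m}\fg_i\]
is $P$-stable, so $\fd/\fp$ defines a $G$-invariant subbundle $\cD\subset T_M$. The quotient $\cQ=T_M/\cD$ is globally generated, and the Killing form identifies the dual of its fibre at $o$ with $\fg_m$. The preimage of $\cD$ in $T_G$ is spanned by the left-invariant vector fields of $\fd$. Hence the map $\wedge^2\cD\rightarrow\cQ$ induced by the bracket of vector fields is given at $o$ by
\[\xi\wedge\eta\longmapsto[\xi,\eta]\bmod\fd.\]

\subsection{Two examples}\label{examples}
In both examples $G$ has rank four. We denote by $W$ the irreducible $G$-module of highest weight $\omega_4$, by $w\in W$ a highest weight vector, and by $A\subset W$ the sum of the weight spaces of maximal level. Then $A$ is a $P$-submodule, and $A^*$ is the fibre at $o$ of
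\[\cU=\cE_{\omega_4}.\]
Weights are written in the usual orthonormal basis $e_1,\dots,e_4$.

\smallskip\noindent\textbf{Case (B).} Let $G=\mathrm{Spin}_9$ and $k=3$, so that $M=\mathrm{OG}(3,9)$. We have $\ell(x)=x_1+x_2+x_3$, $m=2$ and $\omega_3=e_1+e_2+e_3$. The roots of positive level are as follows, where $1\leq i,j\leq3$ and $i\neq j$.
\[
\begin{array}{c|l|c|c}
\text{level}&\text{roots}&\text{number}&\text{sum}\\\hline
1&e_i,\ e_i\pm e_4&9&3\omega_3\\
2&e_i+e_j&3&2\omega_3
\end{array}
\]
The module $W$ is the spin representation. Its weights are the sixteen vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$, each of multiplicity one. The weights of $A$ are $\frac12(1,1,1,\pm1)$, and their sum is $\omega_3$.

\smallskip\noindent\textbf{Case (F).} Let $G=F_4$ and $k=2$. The simple roots are
\[\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1).\]
We have $\ell(x)=2x_1+x_2+x_3$, $m=3$, $\omega_2=2e_1+e_2+e_3$ and $\omega_4=e_1$. The roots of positive level are as follows, where $i\in\{2,3\}$.
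\[
\begin{array}{c|l|c|c}
\text{level}&\text{roots}&\text{number}&\text{sum}\\\hline
1&e_i,\ e_i\pm e_4,\ e_1-e_i,\ \frac12(1,1,-1,\pm1),\ \frac12(1,-1,1,\pm1)&12&2\omega_2\\
2&e_1,\ e_1\pm e_4,\ e_2+e_3,\ \frac12(1,1,1,\pm1)&6&2\omega_2\\
3&e_1+e_i&2&\omega_2
\end{array}
\]
The module $W$ has dimension $26$. Its weights are the $24$ short roots, each of multiplicity one, and $0$, of multiplicity two. The weights of $A$ are $e_1$ and $\frac12(1,1,1,\pm1)$, and their sum is $\omega_2$.

\smallskip
Let $Y=G\cdot[w]\subset\bbP(W)$ be the closed orbit. It is the spinor tenfold in case (B), and $F_4/P_4$ in case (F). We obtain the following numerical data.
\begin{equation}\label{data}
\begin{array}{c|ccccccc}
&\dim M&\dim Y&\operatorname{rk}\cU&\operatorname{rk}\cQ&\det T_M&\det\cU&\det\cQ\\\hline
\mathrm{(B)}&12&10&2&3&\cO_M(5)&\cO_M(1)&\cO_M(2)\\
\mathrm{(F)}&20&15&3&2&\cO_M(5)&\cO_M(1)&\cO_M(1)
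\end{array}
\end{equation}

\begin{remark}\label{transitive}
In both cases the derived group of $L$ is of type $A_1\times A_2$. One factor acts on $A$, and the other on $\fg_m$, through its standard representation or the dual. Therefore $L$ is transitive on $\bbP(A)$ and on $\bbP(\fg_m)$.
\end{remark}

\section{Zero loci and transversality}

From now on we are in case (B) or (F). A linear form $v\in W^*$ defines a section $s_v$ of $\cU$, whose value at $gP$ is the restriction of $v$ to $gA$. We denote its zero scheme by
\[X_v=\{gP\in M\mid v(gA)=0\}.\]

We use the following classical facts (see \cite{PV}). In case (B), there is a non-degenerate invariant quadratic form $f_2$ on $W^*$. In case (F), $W^*\cong W$ is the space of traceless elements of the exceptional Jordan algebra, and it carries algebraically independent invariant forms $f_2$ and $f_3$ of degrees two and three.

The next lemma is the main step of the construction.

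\begin{lemma}\label{invariant}
There is a non-zero homogeneous $G$-invariant polynomial $f$ on $W^*$ which vanishes at every $v$ such that $v(\fd\cdot w)=0$.
\end{lemma}

\begin{proof}
If $\beta$ is a root with $(\beta,\omega_4)>0$, then a root vector for $-\beta$ sends $w$ to a non-zero vector of weight $\omega_4-\beta$. This vector lies in $\fd\cdot w$ if $\ell(\beta)<m$. Note also that $w\in\fd\cdot w$. Let $v$ be a linear form vanishing on $\fd\cdot w$.

In case (B), take for $\beta$ the roots $e_4$, $e_i$ and $e_i+e_4$ with $1\leq i\leq3$. They have level at most one. It follows that $\fd\cdot w$ contains the eight weight spaces whose weights have at most one minus sign among the first three coordinates. These are all the weights of positive level, and $W$ has no weight of level zero. Hence $v$ is a sum of weight vectors of $W^*$ of positive level. If $\gamma$ is the one-parameter subgroup defined by $2\ell$, then $\lim_{t\to0}\gamma(t)v=0$. Thus $f_2(v)=0$, and we take $f=f_2$.

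In case (F), take for $\beta$ the roots
\[\tfrac12(1,\pm1,\pm1,\pm1),\quad e_1-e_2,\quad e_1-e_3,\quad e_1-e_4,\quad e_1.\]
They have level at most two. The first eleven, together with $w$ itself, show that $\fd\cdot w$ contains the weight spaces of
\[\tfrac12(1,\pm1,\pm1,\pm1),\quad e_1,\quad e_2,\quad e_3,\quad e_4,\]
that is, of all positive short roots. The last root gives a non-zero vector $z\in\fd\cdot w$ of weight zero. Let $\Lambda$ be the annihilator of $z$ in the zero weight space of $W^*$. It is a line, and it does not depend on $v$. We can write $v=v_0+v_+$, where $v_0\in\Lambda$ and $v_+$ is a sum of weight vectors of $W^*$ whose weights are positive roots. For a regular dominant one-parameter subgroup $\gamma$, we get $\lim_{t\to0}\gamma(t)v=v_0$.

The restrictions of $f_2^3$ and $f_3^2$ to $\Lambda$ are forms of degree six in one variable. Hence $f=af_2^3+bf_3^2$ vanishes on $\Lambda$ for some $(a,b)\neq(0,0)$. We have $f\neq0$ by algebraic independence, and $f(v)=f(v_0)=0$ by invariance.
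\end{proof}

We fix such an $f$ and set $\Omega=\{v\in W^*\mid f(v)\neq0\}$. This is a non-empty $G$-stable Zariski open subset.

\begin{prop}\label{transverse}
Let $v\in\Omega$ and $x\in X_v$. Then the differential $ds_v\colon T_{M,x}\rightarrow\cU_x$ remains surjective after restriction to $\cD_x$.
\end{prop}

\begin{proof}
After translating $x$ and $v$ by an element of $G$, we may assume that $x=o$, so that $v(A)=0$. The section $s_v$ corresponds to the function $G\rightarrow A^*$ which sends $g$ to $a\mapsto v(ga)$. Its differential at $o$ is therefore
\[\fg/\fp\longrightarrow A^*,\qquad\xi\longmapsto\big(a\mapsto v(\xi\cdot a)\big).\]
Suppose that the restriction to $\fd/\fp$ is not surjective. Then there is a non-zero $a\in A$ with $v(\fd\cdot a)=0$. By Remark \ref{transitive}, some $l\in L$ sends $a$ to a multiple of $w$. Since $L$ preserves $\fd$, the linear form $lv$ vanishes on $\fd\cdot w$. Lemma \ref{invariant} now gives $f(v)=f(lv)=0$, a contradiction.
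\end{proof}

The bundle $\cU$ is not ample, but it is positive enough for a Lefschetz theorem. The following is a special case of Sommese's theorem on $k$-ample bundles \cite{Sommese}, and we include his argument.

\begin{lemma}\label{lefschetz}
Let $v\in\Omega$. Then $H^i(M,\bbZ)\rightarrow H^i(X_v,\bbZ)$ is an isomorphism for $i\leq2$. In particular, $X_v$ is non-empty and connected.
\end{lemma}

\begin{proof}
Consider the projective bundle
\[I=\{(gP,[a])\in M\times\bbP(W)\mid a\in gA\}\]
over $M$. It is $G$-homogeneous by Remark \ref{transitive}. So the second projection makes $I$ a fibre bundle over $Y$. By \eqref{data}, its fibres are projective manifolds of dimension $d=3$ in case (B), and $d=7$ in case (F).

Let $I_v\subset I$ and $Y_v\subset Y$ be the open subsets defined by $v(a)\neq0$. Since $Y_v$ is smooth and affine, it has the homotopy type of a CW complex of real dimension at most $\dim Y$ \cite{AF}. Thus $H_j(I_v,\bbZ)=0$ for $j>\dim Y+2d$. On the other hand, $I_v$ is a bundle of affine spaces over $M\setminus X_v$. By Lefschetz duality,
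\[H^i(M,X_v;\bbZ)\cong H_{2\dim M-i}(M\setminus X_v,\bbZ)=0\]
for $i<2\dim M-\dim Y-2d$. This bound equals $8$ in case (B) and $11$ in case (F). The lemma follows from the exact sequence of the pair.
\end{proof}

\section{Proof of main theorem}

We first record the rank of the bracket on $\cD$.

\begin{lemma}\label{levi}
Let $x\in M$ and let $\tau$ be a non-zero linear form on $\cQ_x$. Then the skew form $\tau([\cdot,\cdot])$ on $\cD_x$ has rank $6$ in case \textup{(B)} and rank $12$ in case \textup{(F)}.
\end{lemma}

\begin{proof}
By homogeneity and Remark \ref{transitive}, we may assume that $x=o$ and that $\tau\in\fg_m$ is a root vector for the highest root $\theta=e_1+e_2$. The space $\fd/\fp$ has a basis of root vectors for the roots $-\beta$ with $0<\ell(\beta)<m$. By \S\ref{distribution}, the vectors for $-\beta$ and $-\beta'$ pair non-trivially exactly when $\beta+\beta'=\theta$. So the rank is the number of such $\beta$ for which $\theta-\beta$ is a root.

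In case (B), these are the six roots $e_1$, $e_2$, $e_1\pm e_4$ and $e_2\pm e_4$. In case (F), we have in addition $e_1-e_3$, $e_2+e_3$ and the four roots $\frac12(1,1,\pm1,\pm1)$.
\end{proof}

\begin{lemma}\label{list}
No homogeneous Fano manifold of Picard number one and dimension $10$ or $17$ has index four.
\end{lemma}

\begin{proof}
By \cite{BR}, such a manifold is the quotient of a simple group by a maximal parabolic subgroup. For the exceptional groups these quotients have dimension $5$, $15$, $16$, or at least $20$. For the classical groups they are the ordinary, orthogonal and symplectic Grassmannians of $s$-planes in $\bbC^N$, of respective dimensions
\[s(N-s),\qquad\tfrac12s(2N-3s-1),\qquad\tfrac12s(2N-3s+1).\]
Here $2s\leq N$ in the last two cases, and $N$ is even in the last one.

In dimension $10$ we find $\bbP^{10}$, the quadric $Q^{10}$, the spinor tenfold, $\mathrm{Gr}(2,7)$ and $\mathrm{LG}(4,8)$. Their indices are $11$, $10$, $8$, $7$ and $5$. In dimension $17$ we find $\bbP^{17}$, $Q^{17}$ and $\mathrm{OG}(2,12)$. Their indices are $18$, $17$ and $9$.
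\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $v\in\Omega$ and set $X=X_v$. By Proposition \ref{transverse} and Lemma \ref{lefschetz}, $X$ is a non-empty connected submanifold of $M$ with normal bundle $\cU\vert_X$. It has dimension $10$ in case (B) and $17$ in case (F). Adjunction and \eqref{data} give $\det T_X\cong\cO_X(4)$, so $X$ is Fano. Hence $\mathrm{Pic}(X)=H^2(X,\bbZ)$, and this group is generated by $\cO_X(1)$ by Lemma \ref{lefschetz}. Thus $X$ has Picard number one and index four. By Lemma \ref{list}, it is not homogeneous.

Proposition \ref{transverse} says that $T_{X,x}+\cD_x=T_{M,x}$ for every $x\in X$. Equivalently, the natural map from $T_X$ to $\cQ_X=\cQ\vert_X$ is surjective. Its kernel $\cF=T_X\cap\cD\vert_X$ is therefore a subbundle, of corank $3$ in case (B) and of corank $2$ in case (F). The bundle $\cQ_X$ is globally generated because $\cQ$ is. By \eqref{data}, $\det\cF$ is $\cO_X(2)$ in case (B) and $\cO_X(3)$ in case (F).

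Finally, the bracket $\wedge^2\cF\rightarrow\cQ_X$ is the restriction of the bracket $\wedge^2\cD\rightarrow\cQ$. The subspace $\cF_x\subset\cD_x$ has codimension $r=\operatorname{rk}\cU$, and restricting a skew form to such a subspace lowers its rank by at most $2r$. Let $\tau$ be a non-zero linear form on $\cQ_x$. By Lemma \ref{levi}, the form $\tau([\cdot,\cdot])$ on $\cF_x$ has rank at least $6-4=2$ in case (B), and at least $12-6=6$ in case (F). So no such $\tau$ vanishes on the image of $\wedge^2\cF_x$, and the bracket is surjective at $x$.
\end{proof}

\section{Deformations in corank two}

In this section we are in case (F), and we prove Theorem \ref{moduli}. We write $[a,b,c,d]$ for the weight $a\omega_1+b\omega_2+c\omega_3+d\omega_4$. It is $L$-dominant when $a,c,d\geq0$.

\begin{lemma}\label{acyclic}
Let $\mu=[a,b,c,d]$ be $L$-dominant. All cohomology groups of $\cE_\mu$ vanish in each of the following cases:
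\begin{enumerate}
\item $b=-1$;
\item $b=-2$, and either $a=0$ or $c\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coroots of $e_3-e_4$, $e_2-e_4$, $e_3+e_4$ and $e_3$ are
\[\alpha_2^\vee,\qquad\alpha_1^\vee+\alpha_2^\vee,\qquad\alpha_2^\vee+\alpha_3^\vee,\qquad2\alpha_2^\vee+\alpha_3^\vee.\]
Their values on $\mu+\delta$ are $b+1$, $a+b+2$, $b+c+2$ and $2b+c+3$. Under our assumptions one of these is zero, and Theorem \ref{bott} applies.
\end{proof}

\begin{prop}\label{cohomology}
Let $v\in\Omega$ and $X=X_v$. Then $H^0(X,N_{X/M})=W^*/\bbC v$, and the coboundary map of the normal bundle sequence induces an isomorphism
\[W^*/(\bbC v+\fg\cdot v)\cong H^1(X,T_X).\]
\end{prop}

\begin{proof}
The highest roots of levels $1$, $2$ and $3$ are
\[e_1-e_3=[1,-1,0,2],\qquad e_1+e_4=[0,-1,2,0],\qquad e_1+e_2=[1,0,0,0].\]
The irreducible $L$-modules with these highest weights have dimensions $12$, $6$ and $2$, so they are $\fg_1$, $\fg_2$ and $\fg_3$. Hence $T_M$ has a filtration whose graded pieces are the three corresponding bundles $\cE_\mu$. By Lemma \ref{acyclic} and Theorem \ref{bott}, we have $H^0(M,T_M)=\fg$, and $T_M$ has no higher cohomology.

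We use the Koszul resolution
\[0\rightarrow\wedge^3\cU^\vee\rightarrow\wedge^2\cU^\vee\rightarrow\cU^\vee\rightarrow\cO_M\rightarrow\cO_X\rightarrow0.\]
The weights of the exterior powers of $A^*$ are
\[
\begin{array}{rl}
A^*:&[0,-1,1,0],\ [0,0,-1,1],\ [0,0,0,-1];\\
\wedge^2A^*:&[0,-1,0,1],\ [0,-1,1,-1],\ [0,0,-1,0];\\
\wedge^3A^*:&[0,-1,0,0].
\end{array}
\]
By Pieri's rule, $\cE_\mu\otimes\wedge^i\cU^\vee$ is the sum of the bundles $\cE_{\mu+\nu}$, where $\nu$ runs over the weights of $\wedge^iA^*$ such that $\mu+\nu$ is $L$-dominant. The following table lists these summands for the three graded pieces of $T_M$ and for $\cU$.
\[
\begin{array}{c|c|c|c}
\mu&i=1&i=2&i=3\\\hline
{[1,-1,0,2]}&[1,-2,1,2]&[1,-2,0,3]&[1,-2,0,2]\\
&[1,-1,0,1]&[1,-2,1,1]&\\\hline
{[0,-1,2,0]}&[0,-2,3,0]&[0,-2,2,1]&[0,-2,2,0]\\
&[0,-1,1,1]&[0,-1,1,0]&\\\hline
{[1,0,0,0]}&[1,-1,1,0]&[1,-1,0,1]&[1,-1,0,0]\\\hline
{[0,0,0,1]}&[0,-1,1,1]&[0,-1,0,2]&[0,-1,0,1]\\
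&[0,0,0,0]&[0,-1,1,0]&
\end{array}
\]
Lemma \ref{acyclic} applies to every entry of the last three columns except $[0,0,0,0]$. That entry is the summand of $\cU\otimes\cU^\vee$ spanned by the identity, which the Koszul differential sends to $s_v$. It follows that
\[H^0(X,T_M\vert_X)=\fg,\qquad H^1(X,T_M\vert_X)=0,\qquad H^0(X,\cU\vert_X)=W^*/\bbC v.\]
The normal bundle sequence of $X$ now gives an exact sequence
\[\fg\longrightarrow W^*/\bbC v\longrightarrow H^1(X,T_X)\longrightarrow0.\]
The first map differentiates $s_v$ along the vector field defined by $\xi\in\fg$. Up to sign, it is $\xi\mapsto\xi\cdot v$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The space $W^*/(\bbC v+\fg\cdot v)$ is the normal space at $[v]$ to the $G$-orbit of $[v]$ in $\bbP(W^*)$. No orbit is open, because $f_3^2/f_2^3$ is a non-constant invariant rational function. By Proposition \ref{cohomology}, we get $H^1(X_v,T_{X_v})\neq0$ for every $v\in\Omega$.

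The manifolds $X_v$ form a smooth projective family $\cX\rightarrow\Omega$. Up to sign, its Kodaira--Spencer map at $v$ is the composite
\[W^*\longrightarrow H^0(X_v,N_{X_v/M})\longrightarrow H^1(X_v,T_{X_v}).\]
This map is surjective by Proposition \ref{cohomology}, hence non-zero at every point of $\Omega$.

Suppose that the fibres fall into countably many isomorphism classes. For a fibre $X$, the scheme $\mathrm{Isom}_\Omega(X\times\Omega,\cX)$ is of finite type over $\Omega$, since isomorphisms preserve the anticanonical polarization. As $\Omega$ is not a countable union of proper closed subsets, one of these schemes dominates $\Omega$. By generic smoothness, applied to a reduced irreducible component, it has a holomorphic section over some non-empty analytic open subset of $\Omega$. The family is trivial over this subset, so its Kodaira--Spencer map vanishes there. This is a contradiction.
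\end{proof}

\begin{remark}
We do not know whether $10$ is the smallest dimension in which the Question has a negative answer, nor whether there are non-homogeneous examples of arbitrarily large dimension.
\end{remark}

\end{document}
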